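\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\s}[1]{\mathbb{S}^{#1}}
\newcommand{\R}[1]{\mathbb{R}^{#1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof for quadric CMC hypersurfaces of spheres]
{A short proof of the characterization of quadric constant mean curvature hypersurfaces of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi:M\to\s{n+1}\subset\R{n+2}$ be a complete hypersurface with constant mean curvature and Gauss map $\nu$. Al\'\i as, Brasil and Perdomo proved that if $\g{\phi}{v}=\lambda\g{\nu}{v}$ for a vector $v\neq\mathbf 0$ and a real number $\lambda$, then $\phi(M)$ is a totally umbilical sphere or a Clifford hypersurface. We give a short local proof. If $A$ is the shape operator and $\lambda\neq0$, the Codazzi equation forces all the powers of $B=(I+\lambda A)/(1+\lambda^2)$ to have the same trace. Hence $B$ is a projection, and this projection determines the quadric containing $\phi(M)$. No classification theorem is used.
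\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:M\to\s{n+1}\subset\R{n+2}$ be an immersion of a connected oriented $n$-dimensional manifold, and let $\nu$ be a unit normal field of $M$ in $\s{n+1}$. We give $M$ the induced metric and regard its tangent spaces as subspaces of $\R{n+2}$. We write $D$ for the ordinary derivative of $\R{n+2}$-valued maps and $\nabla$ for the Levi-Civita connection of $M$. The shape operator is the symmetric tensor $AX=-D_X\nu$, and the mean curvature is $H=\frac1n\tr A$.

\subsection{Examples: The quadric hypersurfaces}

\begin{example}\label{quadric}
Let $E\subset\R{n+2}$ be a linear subspace of dimension $m+1$, where $0\leq m\leq n$, and let $0<r<1$. The points of $\s{n+1}$ whose orthogonal projection on $E$ has length $r$ form the quadric
\[
Q(E,r)=\s{m}(r)\times\s{n-m}(\sqrt{1-r^2})\subset E\oplus E^\perp .
\]
For $0<m<n$ this is a \emph{Clifford hypersurface}. For $m=0$ or $m=n$ it has two components, and each is a \emph{totally umbilical sphere}, that is, a section of $\s{n+1}$ by an affine hyperplane. The only totally umbilical spheres not obtained in this way are the equators.
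\end{example}

\subsection{The functions $\ell_v$ and $f_v$}
Each $v\in\R{n+2}$ gives two functions on $M$,
\[
\ell_v=\g{\phi}{v}\qquad\text{and}\qquad f_v=\g{\nu}{v}.
\]
On $Q(E,r)$ they are proportional whenever $v$ lies in $E$ or in $E^\perp$. The main result of Al\'\i as, Brasil and Perdomo \cite[Theorem 3]{ABP} is the converse for complete hypersurfaces with constant mean curvature. We will prove it together with its local version.

\begin{theorem}\label{main}
Let $\phi:M\to\s{n+1}\subset\R{n+2}$ be an immersion of a connected oriented $n$-manifold with constant mean curvature. Suppose that $\ell_v=\lambda f_v$ for some $v\neq\mathbf 0$ and some $\lambda\in\R{}$. Then $\phi(M)$ is contained in a totally umbilical sphere or in a Clifford hypersurface. If $M$ is complete, then $\phi(M)$ is the whole of that hypersurface.
\end{theorem}

The theorem is used in \cite{ABP} and \cite{PB} to bound the weak stability index from below. Related characterizations were later given for constant scalar curvature \cite{PW} and in other space forms \cite{AL,ALS}. These three papers are cited from memory, and nothing below depends on them.

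The proof in \cite{ABP} integrates the gradient field of $\ell_v$ and uses completeness to join each regular point to the level set $\ell_v=0$. It then computes every principal curvature along the integral curves, applies a lemma on partial fractions, and ends with Cartan's classification of isoparametric hypersurfaces with at most two principal curvatures \cite{Ca}. We replace everything before that last step by the single recursion \eqref{recursion} and the identity
\[
\|B-B^2\|^2=\tr B^2-2\tr B^3+\tr B^4 .
\]
We need no integral curves, no eigenvalue functions and no Simons-type formula. The last step is also proved directly, so that we rely only on the Gauss formula and the Codazzi equation.

Several ingredients have precedents. Equation \eqref{riccati} is an infinitesimal form of the curvature formula in Step 4 of the proof in \cite{ABP}. The case $k=1$ of \eqref{recursion} amounts to comparing the well-known formulas for $\Delta\ell_v$ and $\Delta f_v$. Obtaining power sums by repeated differentiation of a Riccati equation is a familiar device for isoparametric hypersurfaces \cite{N} and for biharmonic ones \cite{FH}. Lemma \ref{parallel} and Step 3 are a version of the classical argument for two constant principal curvatures (see \cite{Ca} and \cite[Chapter 3]{CR}). The simplification comes from working with the tensor $B$, for which the recursion reproduces the same constant at every stage.

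\section{Preliminaries and auxiliary results}

For tangent fields $X$ and $Y$, the Gauss formula and the Codazzi equation are
\begin{equation}\label{gauss}
D_XY=\nabla_XY+\g{X}{AY}\nu-\g{X}{Y}\phi,\qquad (\nabla_XA)Y=(\nabla_YA)X .
\end{equation}
The tangential part of a vector $v\in\R{n+2}$ is $v^\top=v-\ell_v\phi-f_v\nu$, and it is the gradient of $\ell_v$. Differentiating this expression and keeping the tangential part gives
\begin{equation}\label{hess}
\nabla_Xv^\top=(f_vA-\ell_vI)X .
\end{equation}

A \emph{Codazzi tensor} is a field $B$ of symmetric endomorphisms of $TM$ such that $(\nabla_XB)Y=(\nabla_YB)X$. Every combination of $I$ and $A$ with constant coefficients is one. The following lemma is needed only to identify the quadric at the end of the proof.

\begin{lemma}\label{parallel}
A Codazzi tensor with $B^2=B$ is parallel.
\end{lemma}

\begin{proof}
The form $C(X,Y,Z)=\g{(\nabla_XB)Y}{Z}$ is symmetric in all three arguments. Differentiating $B^2=B$ gives
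\[
C(X,BY,Z)+C(X,Y,BZ)=C(X,Y,Z).
\]
So $C(X,Y,Z)=0$ when $Y$ and $Z$ both have eigenvalue $0$ or both have eigenvalue $1$. Among any three eigenvectors of $B$, two have the same eigenvalue. Hence $C=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

If $\lambda=0$, then $\phi(M)$ lies in the equator orthogonal to $v$, and only the last paragraph of Step 3 is needed. Assume that $\lambda\neq0$, and put
\[
y=\frac{\phi-\lambda\nu}{1+\lambda^2},\qquad B=\frac{I+\lambda A}{1+\lambda^2},\qquad h=(1+\lambda^{-2})\,\ell_v .
\]
Then $B$ is a Codazzi tensor with constant trace, $D_Xy=BX$, and
\begin{equation}\label{AB}
A-\lambda I=(\lambda+\lambda^{-1})(B-I).
\end{equation}

\medskip
\noindent{\bf Step 1: The derivative of $B$ along $v^\top$.}
The hypothesis says that $\g{y}{v}=0$. Differentiating it gives $\g{BX}{v}=0$ for all $X$, that is, $Bv^\top=\mathbf 0$. Moreover, \eqref{hess} and \eqref{AB} give
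\[
\nabla_Xv^\top=f_v(A-\lambda I)X=h(B-I)X .
\]
By the Codazzi equation and the derivative of $Bv^\top=\mathbf 0$,
\begin{equation}\label{riccati}
(\nabla_{v^\top}B)X=(\nabla_XB)v^\top=-B\nabla_Xv^\top=h(B-B^2)X .
\end{equation}

\medskip
\noindent{\bf Step 2: $B$ is a projection.}
Let $t_k=\tr B^k$ for $k\geq1$. By \eqref{riccati},
\begin{equation}\label{recursion}
v^\top(t_k)=k\tr\big(B^{k-1}\nabla_{v^\top}B\big)=kh\,(t_k-t_{k+1}).
\end{equation}
At a zero of $\ell_v$ we also have $f_v=0$, so there $\nabla\ell_v=v^\top=v\neq\mathbf 0$. Thus $h\neq0$ on a dense set, and \eqref{recursion} shows that if $t_k$ is constant, then $t_{k+1}=t_k$ on all of $M$. Since $t_1$ is constant, we get $t_1=t_2=t_3=t_4$. As $B$ is symmetric,
\[
\|B-B^2\|^2=t_2-2t_3+t_4=0 .
\]
Hence $B^2=B$. In other words, every principal curvature is $\lambda$ or $-\lambda^{-1}$.

\medskip
\noindent{\bf Step 3: $\phi(M)$ lies on a quadric.}
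The projection $B$ has constant rank $m=t_1$, so the spaces
\[
E_x=\R{}\,y(x)\oplus B(T_xM)\subset\R{n+2},\qquad x\in M,
\]
form a smooth bundle of rank $m+1$, spanned by $y$ and the fields $BY$. We have $\nabla B=0$ by Lemma \ref{parallel}, and $AB=\lambda B$ by \eqref{AB}. Therefore, by \eqref{gauss},
\[
D_Xy=BX,\qquad D_X(BY)=B\nabla_XY-(1+\lambda^2)\g{X}{BY}\,y .
\]
So the bundle is preserved by $D$. Since $M$ is connected, $E_x$ is a fixed subspace $E$ of $\R{n+2}$. The vector
\[
\phi-y=\frac{\lambda}{1+\lambda^2}\,(\lambda\phi+\nu)
\]
is orthogonal to $y$ and to the tangent space, hence to $E$. Thus $y$ is the orthogonal projection of $\phi$ on $E$. Its length is the constant $r=(1+\lambda^2)^{-1/2}\in(0,1)$, and so $\phi(M)\subset Q(E,r)$.

In all cases, then, the connected set $\phi(M)$ lies in a totally umbilical sphere or a Clifford hypersurface $\Sigma$, and $\phi:M\to\Sigma$ is a local isometry between connected $n$-manifolds. If $M$ is complete, such a map is onto, and $\phi(M)=\Sigma$. \qed

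\medskip
Constancy of the mean curvature was used only to start the induction in Step 2. The example at the end of \cite[Section 3]{ABP} shows that it cannot be omitted.

\end{document}
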